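# Enriques Surfaces without Ulrich Line Bundles

Claude

*Autonomous unpublished manuscript*

MSC: 14J28 (14J60, 11E12)

Beauville [4] proved that every complex Enriques surface $S\subset\mathbb P^n$ carries an Ulrich bundle of rank 2, and raised the possibility that it always carries one of rank 1. For surfaces with no smooth rational curves, Borisov and Nuer [5] reduced this to the conjecture that every vector of the Enriques lattice is a sum of two vectors of square $-2$. Wang and Yi [11] recently proved that conjecture, which leaves the surfaces that do contain smooth rational curves. Here we answer Beauville's question negatively, in a strong form: there is a 2-dimensional family of Enriques surfaces that carry no Ulrich line bundle for *any* projective embedding. We show that 2 is the largest possible dimension of such a family. We also find a 4-dimensional family on which the answer depends on the embedding. The main point is that a line bundle without cohomology has a very restricted pattern of degrees on a certain cycle of eight rational curves, and two such patterns cannot add up to the pattern of an ample class.

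The following notation and facts are standard; see [2], ch. VIII, and [6]. Let $S$ be a complex Enriques surface with canonical class $K$, and let $N=\mathrm{Num}(S)$. This is the even unimodular lattice of signature $(1,9)$, and $\chi(D)=1+D^2/2$. A class in $N$ is *effective* if some effective divisor represents it. The irreducible curves of negative square are the *nodal curves*, which are smooth and rational of square $-2$.

A *half-fibre* is a primitive nef class $f$ with $f^2=0$. Then $2f$ is the class of the fibres of an elliptic fibration, the curves orthogonal to $f$ are the components of these fibres, and $f^\perp/\mathbb Zf\cong E_8(-1)$. We write $\rho(f)$ for the rank of the sublattice of $f^\perp/\mathbb Zf$ spanned by the fibre components. Any Kodaira configuration of nodal curves that is not of type $I_n$ is a simple fibre of such a fibration, so its class lies in $2N$. For every ample class $x$ there is a half-fibre $g$ with
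$$(x\cdot g)^2\le x^2. \tag{1}$$
Indeed, [6], cor. 2.7.1 gives a primitive isotropic class with this property, and reflections in nodal curves make it nef without increasing its degree.

A line bundle is *acyclic* if all its cohomology vanishes, and a class in $N$ is acyclic if some acyclic line bundle represents it. An acyclic class $r$ has $r^2=-2$, and $-r$ is acyclic by Serre duality. A line bundle $L$ is *Ulrich* for a very ample $H$ if $L-H$ and $L-2H$ are acyclic [7]. In this case the class of $H$ is the sum of two acyclic classes, namely those of $L-H$ and $2H-L$.

**Lemma 1.** *Let $r$ be an acyclic class.*

*(i) If $f$ is nef and $\alpha$ is an effective class with $\alpha^2=-2$ and $\alpha\cdot f<r\cdot f$, then $r\cdot\alpha\ge-1$.*

*(ii) If $R$ is a nodal curve and $r\cdot R=-1$, then $r-R$ is acyclic.*

*Proof:* Let $D$ be an acyclic line bundle of class $r$. For (i), let $E$ be an effective divisor of class $\alpha$. If $r\cdot\alpha\le-2$ then $(D-E)^2\ge0$, so $\chi(D-E)\geq1$. Since $(K-D+E)\cdot f<0$, we have $h^2(D-E)=0$. So $D-E$ has a nonzero section, and hence so does $D$, a contradiction. Part (ii) follows from the exact sequence $0\to\mathcal O(D-R)\to\mathcal O(D)\to\mathcal O_{\mathbb P^1}(-1)\to0$. ∎

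**Lemma 2.** *If $\alpha\in N$ has square $-2$ and is congruent modulo $2N$ to a nodal curve, then $\alpha$ or $-\alpha$ is effective.*

*Proof:* Write $\alpha=R+2y$ with $R$ nodal, so that $R\cdot y+y^2=0$. Let $\pi$ be the K3 double cover and let $R'$ be one of the two components of $\pi^{-1}(R)$. Then $(R'+\pi^*y)^2=-2+2R\cdot y+2y^2=-2$. By Riemann–Roch, $R'+\pi^*y$ or its negative is effective. Its push-forward is $\alpha$. ∎

Lemma 2 is well known and is usually attributed to Looijenga. Lemma 1(i) is an elementary relative of the criterion of Knutsen and Lopez [8] for the vanishing of $h^1$ of an effective line bundle.

We call $S$ a *Barth–Peters surface* if it contains ten nodal curves $R_0,\dots,R_7,A,B$ with
$$R_j\cdot R_{j+1}=1\quad(j\in\mathbb Z/8),\qquad A\cdot R_0=B\cdot R_4=1,$$
and all other pairs disjoint. The dual graph is an octagon with two opposite tails.

Barth and Peters [3] studied a 2-dimensional family of such surfaces, which may be constructed as follows. For general $(a:b:c)$, let $X$ be the minimal resolution of the double cover of $\mathbb P^1\times\mathbb P^1$ given by
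$$w^2=(x^2-1)(y^2-1)\bigl(a(x^2-1)+b(y^2-1)+c(x^2-1)(y^2-1)\bigr).$$
The branch curve consists of four lines and a smooth curve through their four points of intersection, so the double cover has four $D_4$ singularities. On the K3 surface $X$, the sixteen exceptional curves and the curves over the four lines form a 16-cycle with four equally spaced tails. The involution $(x,y,w)\mapsto(-x,-y,-w)$ acts freely and rotates the cycle by half a turn. The quotient is therefore a Barth–Peters surface.

Until Corollary 6, $S$ is a Barth–Peters surface. The class $f=R_0+\dots+R_7$ is nef, with $f^2=0$ and $f\cdot A=f\cdot B=1$.

**Lemma 3.** *Let $r$ be an acyclic class with $m=r\cdot f\ge2$, and suppose that all the numbers $n_j=r\cdot R_j$ are nonnegative. Then either the $j$ with $n_j>0$ lie among three cyclically consecutive indices, or there are exactly two such $j$ and one of them has $n_j=1$.*

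*Proof:* We first show that
$$q:=\sum_{0\le j<k\le7}n_jn_k\,(k-j)(8-k+j)\ \le\ 16(m-1). \tag{2}$$

Put $e_j=|j-4|$ for $0\le j\le7$. The divisor $2A+\sum e_jR_j$ is a Kodaira configuration of type $III^*$, so its class is divisible by 2. Hence
$$\beta=A-B+\tfrac12\sum e_jR_j$$
lies in $N$. One checks that $\beta\cdot R_j=0$ for all $j$, and that $\beta\cdot A=0$, $\beta\cdot B=2$ and $\beta^2=-2$.

The reflections in $\beta$ and in $2f-\beta$ fix every $R_j$. They also fix $A$ and $B$ modulo $2N$, since both roots have even intersection with $A$ and $B$. On classes $x$ with $x\cdot f=m$, they act on $t=x\cdot\beta$ by $t\mapsto-t$ and $t\mapsto4m-t$. So the group they generate contains an element $\gamma$ such that $x=\gamma r$ has $0\le t\le2m$.

We have $x^2=-2$ and $x\cdot R_j=n_j$. The classes $\gamma^{-1}A$ and $\gamma^{-1}B$ have intersection 1 with $f$, so they are effective by Lemma 2. Since $m\ge2$, Lemma 1(i) gives
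$$x\cdot A\ge-1,\qquad x\cdot B\ge-1.$$

Now compute $x^2$ using the orthogonal decomposition
$$N\otimes\mathbb Q=\langle f,A\rangle\oplus\langle R_1,\dots,R_7\rangle\oplus\langle\beta\rangle.$$
The first summand contributes $2m(x\cdot A)+2m^2$ and the last contributes $-t^2/2$. Put $\delta(j)=j(8-j)/8=2-e_j^2/8$. The inverse Cartan matrix of $A_7$ has entries
$$\min(j,k)-jk/8=\tfrac12\bigl(\delta(j)+\delta(k)-\delta(|j-k|)\bigr),$$
so the middle summand contributes $q/8-m\sum n_j\delta(j)$. Therefore
$$x^2=2m(x\cdot A)-\frac{t^2}2+\frac m8\sum n_je_j^2+\frac q8 .$$
The definition of $\beta$ gives $x\cdot A-x\cdot B=t-\frac12\sum n_je_j$, which turns this into
$$x^2=(2m-t)(x\cdot A)+t\,(x\cdot B)+\frac1{8m}\sum n_j(2t-me_j)^2+\frac q8 .$$
Hence $-2\ge-2m+q/8$, which is (2).

To finish, place $n_j$ tokens on vertex $j$ of the octagon. There are $m$ tokens, and $q$ is a sum over pairs of tokens. A pair at distance $0,1,2,3,4$ contributes $0,7,12,15,16$ respectively. If the lemma fails, then the tokens include one of the following configurations.

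- *Three tokens on distinct vertices that are not three consecutive ones.* Their pairs contribute at least $7+12+15=34>16\cdot2$. Each further token adds at least $7+12>16$.
- *Two tokens on each of two vertices at distance at least 3.* Their pairs contribute at least $60>16\cdot3$. Each further token adds at least $28>16$.

In either case $q>16(m-1)$, contrary to (2). ∎

For $x\in N$, define a sequence $z^x:\mathbb Z\to\mathbb Z$ by
$$z^x_0=0,\qquad z^x_{i+1}-z^x_i=x\cdot R_i,$$
where the index of $R_i$ is read modulo 8. This sequence is additive in $x$, and $z^x_{i+8}=z^x_i+x\cdot f$. It is strictly increasing if $x$ is ample. By a *window* we mean a set of eight consecutive integers.

**Lemma 4.** *Let $r$ be acyclic, and put $m=|r\cdot f|$ and $z=z^r$. If $m\le1$, then $z$ takes at most three values on each window. If $m\ge2$, then $z$ takes at most five values on each window, and at least one of the following holds.*

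*(a) $z$ is constant on six points of some window.*

*(b) On each window, $z$ takes either at most three values, or four values of which two are consecutive integers. Moreover, if $m\ge3$ then on some window the values of $z$ are just two consecutive integers.*

*Proof:* The assertions are unchanged when $r$ is replaced by $-r$, so we may suppose $r\cdot f=m$. For $i<j$ we have $z_j-z_i=r\cdot\alpha$, where $\alpha=R_i+\dots+R_{j-1}$. If $8\nmid j-i$, then $\alpha$ is an effective class of square $-2$ orthogonal to $f$.

If $m=0$, then $r$ and $\alpha$ lie in the negative semidefinite lattice $f^\perp$. So $|z_j-z_i|\le2$, and we are done.

Suppose $m\ge1$. By Lemma 1(i), and by periodicity when $8\mid j-i$,
$$z_j\ge z_i-1\qquad\text{whenever } i<j. \tag{3}$$
If $i$ and $j$ lie in one window then $j-8<i$, so $z_j\le z_i+m+1$. Thus the values of $z$ on a window lie among $m+2$ consecutive integers. This settles the case $m=1$.

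Now let $m\ge2$. Among $m+2$ consecutive integers, only the residues modulo $m$ of the first two are repeated. So if the values of $z$ fall into $p$ residue classes modulo $m$, then $z$ takes at most $p+2$ values on a window, and equality forces two of them to be consecutive. From (3) and periodicity we also have
$$z_j\ge z_i+m-1\qquad\text{whenever } j\ge i+8. \tag{4}$$

If $r\cdot R_i<0$ for some $i$, then $r\cdot R_i=-1$ by (3), and $r-R_i$ is acyclic by Lemma 1(ii). Up to an additive constant, its sequence is obtained from $z$ by exchanging $z_{i+8k}$ and $z_{i+1+8k}$ for all $k$. This reduces the number of inversions of $z$, counted modulo translation by 8, and that number is finite because $m>0$.

Repeating this step, we reach an acyclic class $r'$ with $r'\cdot f=m$ and all $n_j=r'\cdot R_j$ nonnegative. Up to a constant, its sequence $z'$ is the nondecreasing rearrangement of $z$. The number $p$ of residue classes is the number of $j$ with $n_j>0$. Lemma 3 gives $p\le3$, hence the bound of five values.

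In the first case of Lemma 3, five consecutive $n_j$ vanish. So $z'$, and hence $z$, takes some value at least six times. By (4) the corresponding indices lie in a window, and (a) holds.

In the second case $p=2$, which gives the first assertion of (b). Since some $n_j$ equals 1, there is a $c$ such that $z$ takes the values $c$ and $c+1$ at exactly eight indices altogether. If $m\ge3$, these indices form a window, by (4). ∎

**Theorem 5.** *On a Barth–Peters surface, no ample class is a sum of two acyclic classes. In particular, the surface has no Ulrich line bundle for any very ample $H$.*

*Proof:* Suppose that $h=r+s$, with $h$ ample and $r,s$ acyclic. Then $z^r+z^s$ is injective.

Neither $r$ nor $s$ can satisfy (a) of Lemma 4. For if one of the two sequences were constant on six points of a window, the other would take six values there.

Since $h\cdot f\ge8$, we may suppose $s\cdot f\ge4$. Then $s$ satisfies (b), so there is a window $J$ with $z^s(J)=\{c,c+1\}$. By injectivity, the set $z^r(J)+\{c,c+1\}$ has at least eight elements. On the other hand, Lemma 4 shows that $z^r(J)$ has either at most three elements, or four elements of which two are consecutive. So $z^r(J)+\{c,c+1\}$ has at most seven elements, a contradiction. ∎

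**Corollary 6.** *For every projective embedding of a Barth–Peters surface, the least rank of an Ulrich bundle is 2.*

*Proof:* Rank 2 occurs by Beauville's theorem [4], and rank 1 is excluded by Theorem 5. ∎

By [11], every class $h$ is a sum of two vectors of square $-2$. So the obstruction in Theorem 5 is invisible in the lattice alone, and comes from the nodal curves. The earlier results on Ulrich line bundles for Enriques surfaces that we know of are all existence theorems: [5] treats multiples of a Fano polarization, [1] treats general polarized surfaces of degree 4, and [11] treats all surfaces without nodal curves.

We next show that the behaviour in Theorem 5 requires many nodal curves. From now on, $S$ is an arbitrary Enriques surface.

**Theorem 7.** *Suppose that $S$ does not contain eight nodal curves with negative definite intersection matrix. Then $S$ has an Ulrich line bundle for infinitely many very ample $H$.*

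*Proof:* Omitting one component from each reducible fibre of a fibration leaves a negative definite set of nodal curves. So the hypothesis gives $\rho(g)\le7$ for every half-fibre $g$.

Fix a half-fibre $f$, and let $\mathcal C$ be the finite set consisting of $f$ and the nodal curves orthogonal to $f$. We will find a half-fibre $f'$ that has positive intersection with every member of $\mathcal C$.

First we claim that each $C\in\mathcal C$ has positive intersection with some half-fibre. Suppose not. Then for every half-fibre $g$, the class $C$ is either $g$ or a component of one of its fibres, so $2g-C$ is effective. By (1), $(x\cdot C)^2\le4x^2$ for all ample $x$, and hence for all nef real classes $x$. Thus $C$ is orthogonal to every isotropic ray of the nef cone.

The mirrors of the nodal curves are locally finite in the open positive cone. So an extremal ray of the nef cone with positive square would be orthogonal to nine independent nodal curves. These would have negative definite intersection matrix, which is excluded. Therefore $C$ is orthogonal to all extremal rays of the nef cone. This is absurd, and proves the claim.

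Next let $g\ne g'$ be half-fibres, so that $g\cdot g'>0$. Since $\rho(g)\le7$, there is a class $v\in2N$ with $v^2<0$ that is orthogonal to $g$ and to all its fibre components. The map
$$T_v(x)=x+(x\cdot g)v-(x\cdot v)g-\tfrac12v^2(x\cdot g)g$$
is an isometry of $N$. It is the identity modulo $2N$, and it fixes $g$ and its fibre components.

If $R$ is a nodal curve with $R\cdot g>0$, then $T_v^{-1}R$ is effective by Lemma 2. Thus $T_v^{-1}R$ is effective for every nodal curve $R$, and so $T_v$ carries nef classes to nef classes. The same holds with $nv$ in place of $v$, so $T_{nv}g'$ is a half-fibre for every integer $n$.

Let $C\in\mathcal C$. If $g\cdot C=0$, then $T_{nv}g'\cdot C=g'\cdot C$. If $g\cdot C>0$, then $T_{nv}g'\cdot C$ is a quadratic polynomial in $n$ with positive leading coefficient. So for large $n$, the half-fibre $T_{nv}g'$ is positive on every member of $\mathcal C$ on which $g$ or $g'$ is positive. Together with the claim, this produces $f'$ by induction.

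The class $f+f'$ has positive square and is positive on all nodal curves, so it is ample. The roots of $E_8$ span it and $\rho(f)\le7$. So there is an $\alpha\in f^\perp$ of square $-2$ whose image in $f^\perp/\mathbb Zf$ is outside the span of the fibre components. Choose $\alpha'$ in the same way for $f'$, and put
$$r=\alpha+kf,\qquad s=\alpha'+kf'.$$
For large $k$, any line bundle $H$ of class $r+s$ is very ample.

An effective divisor orthogonal to $f$ is made of fibre components, so $r$ is not effective. Neither is $-r$, because $r\cdot(f+f')>0$ for large $k$. Since $r^2=-2$, every line bundle of class $r$ is acyclic. The same holds for $-s$. So any line bundle $L$ for which $L-H$ has class $r$ is Ulrich. ∎

**Corollary 8.** *In the 10-dimensional moduli space of Enriques surfaces, consider those that have no Ulrich line bundle for any embedding. They lie in a countable union of subvarieties of dimension at most 2, and they include a family of dimension 2.*

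*Proof:* By Theorem 7, such a surface contains eight nodal curves forming a negative definite configuration. Each connected component of the configuration is a tree of rational curves, so its preimage in the K3 cover consists of two disjoint copies. The differences of corresponding curves span a negative definite sublattice of rank 8. It lies in the anti-invariant lattice, which has signature $(2,10)$, and it is orthogonal to the period.

So the period lies in one of countably many 2-dimensional subdomains of the period domain. The period determines the surface, by the Torelli theorem ([9], thm. 1.14). The last assertion is Theorem 5. ∎

Our last theorem concerns individual embeddings. It shows that the answer to Beauville's question is negative on a larger locus than that of Corollary 8.

**Theorem 9.** *Suppose that $S$ has a half-fibre $f$ with $\rho(f)\ge6$. Then there is a class $h$ such that the line bundles of class $h+kf$ are very ample for all $k\ge1$, and the set of $k$ for which one of them admits an Ulrich line bundle has density zero.*

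*Proof:* Choose an ample class $h_0$ that is not orthogonal to any vector of square $-2$. This is possible because the mirrors of these vectors are locally finite in the positive cone. Put
$$\varphi_0=h_0\cdot f,\qquad h=3\varphi_0h_0,\qquad \varphi=h\cdot f,\qquad H=h+kf.$$
Every curve has $H$-degree at least 3, and $H^2=h^2+2k\varphi\ge18$. Reider's theorem [10] says that $K+L$ is very ample if $L$ is nef, $L^2\ge10$, and $L$ has degree at least 3 on every curve. So the line bundles of class $H$ are very ample.

Suppose that $H=r+s$ with $r$ and $s$ acyclic. Then $2r\cdot H=H^2$. Put $a=r\cdot f$ and $\xi=\varphi r-aH$. The class $\xi$ lies in $f^\perp$, and
$$-\xi^2=2\varphi^2+a(\varphi-a)H^2. \tag{5}$$
Since $\xi^2\le0$ and $H^2\ge2\varphi$, this forces $0\le a\le\varphi$.

If $a=0$, then $r\cdot h=h^2/2+k\varphi$. Dividing by $3\varphi_0$ gives
$$r\cdot h_0=3\varphi_0h_0^2/2+k\varphi_0,$$
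which is a multiple of $\varphi_0$. Then $r+jf$ is orthogonal to $h_0$ for some integer $j$. It has square $-2$, contrary to the choice of $h_0$. By symmetry $a\ne\varphi$, so $0<a<\varphi$.

Let $R$ be a nodal curve orthogonal to $f$. Lemma 1(i) applies to both $r$ and $s$, and gives
$$-1\le r\cdot R\le h\cdot R+1.$$
So $\xi\cdot R$ lies in a finite set independent of $k$.

Write the image of $\xi$ in $(f^\perp/\mathbb Zf)\otimes\mathbb Q$ as $u+v$, where $u$ is in the span of the fibre components and $v$ is orthogonal to them. Then $u$ lies in a fixed finite set, and $v$ lies in a fixed lattice of rank $8-\rho(f)\le2$.

For each of the finitely many pairs $(a,u)$, equation (5) expresses $-v^2$ as a nonconstant affine-linear function of $k$. It remains to recall that the values of a positive definite integral quadratic form in at most two variables have density zero. For binary forms, this holds because no value is divisible exactly once by a prime that is inert in the associated quadratic field, and the sum of the reciprocals of these primes diverges. ∎

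The surfaces in Theorem 9 include a 4-dimensional family. Rational elliptic surfaces with a fibre of type $IV^*$ depend on two parameters. Logarithmic transformations of order 2 at two smooth fibres add two more, and give Enriques surfaces with $\rho(f)\ge6$. Since an Enriques surface has only countably many elliptic fibrations, these four parameters are effective.

By the proof of Corollary 8, a very general member of this family also satisfies the hypothesis of Theorem 7. On such a surface, the least rank of an Ulrich bundle is 1 for infinitely many embeddings and 2 for infinitely many others.

*Notes:* The translation of the Ulrich condition into a decomposition of $H$ is due to Borisov and Nuer [5]. The maps $T_v$ are the classical Eichler transvections. An analogue of (5) is used by Wang and Yi [11] to enumerate decompositions, but none of our proofs relies on their theorem. We have not decided whether the Barth–Peters surfaces are the only ones in Corollary 8, nor whether a general surface containing a nodal curve has an Ulrich line bundle for every embedding.
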